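\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sN}{\mathscr{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
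\newcommand{\id}{\mathrm{id}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\PrL}{\mathrm{Pr}^\mathrm{L}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\eSm}{\mathrm{eSm}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Thom}{\mathrm{Th}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\hEx}{\widehat{Ex}}

\begin{document}
\title[A short proof of the log motivic six-functor formalism]{A short proof of the motivic six-functor formalism for log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's theorems on base change, Poincar\'e duality, and Lefschetz duality for motives over fs log schemes.
The proof avoids invariance under virtual isomorphisms, and it uses no compactness or \'etale descent hypothesis.
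It also gives Lefschetz duality over an arbitrary fs log base.
\end{abstract}

\maketitle

\section{Introduction}

A degenerating family of varieties often becomes log smooth once it is given a suitable log structure.
By a theorem of Nakayama and Ogus \cite{NO}, an exact log smooth morphism looks topologically like a family of manifolds with boundary, and the boundary is empty if the morphism is vertical.
One therefore expects Poincar\'e duality for vertical morphisms and Lefschetz duality in general.

Park \cite[Theorem 1.3.1]{logsix} proved the motivic form of Poincar\'e duality, together with a base change theorem and Lefschetz duality over a base with trivial log structure.
His proof starts from his earlier papers \cite{logGysin} and \cite{logshriek}, which construct the Gysin isomorphisms and the functors $f_!$.
We start from the same two papers and reach the theorem by a shorter route.
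No result of \cite{logsix} is used.

\subsection{Summary of the earlier papers}

Fix a separated noetherian scheme $B$ of finite dimension and a log motivic $\infty$-category
\[
\sT\colon (\lSch/B)^{op}\to \CAlg(\PrL),
\]
see \cite[Definition 2.1.1]{logshriek}.
We need the following parts of the definition.
\begin{itemize}
\item Each $\sT(S)$ is stable, and $b^*$ is an equivalence for every dividing cover $b$, in particular for every log blow-up.
\item For log smooth $f\colon X\to S$, the functor $f^*$ has a left adjoint $f_\sharp$.
It commutes with every base change ($\lSm$-BC) and satisfies the projection formula ($\lSm$-PF).
One writes $M_S(X):=f_\sharp \unit$.
\item (Loc) If $i$ is a strict closed immersion and $j$ is the complementary open immersion, then $i^*$ and $j^*$ are jointly conservative, and the right adjoint of $i^*$ is fully faithful.
\end{itemize}

The objects $M_S(X)(d)[n]$ with $X$ exact log smooth over $S$ and $d,n\in \Z$ generate under colimits a full subcategory $\sT^{ex}(S)\subset \sT(S)$.
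These subcategories are preserved by $\otimes$, by every $f^*$, and by $f_\sharp$ for $f\in \eSm$.
Let $\varphi^*\colon \sT(S)\to \sT^{ex}(S)$ be right adjoint to the inclusion.
There are two direct images, and we must keep them apart.
We write $\hat f_*$ for the right adjoint of $f^*$ on $\sT$, and $f_*=\varphi^*\hat f_*$ for the right adjoint of $f^*$ on $\sT^{ex}$.

Consider a cartesian square
\begin{equation}
\label{square}
\begin{tikzcd}
X'\ar[d,"f'"']\ar[r,"g'"]&X\ar[d,"f"]\\
S'\ar[r,"g"]&S
\end{tikzcd}
\end{equation}
in $\lSch/B$.
If $f\in \eSm$, let
\[
Ex(f,g)\colon f_\sharp g_*'\to g_*f_\sharp'
\]
be the transformation adjoint to $g^*f_\sharp g_*'\simeq f_\sharp' g'^*g_*'\xrightarrow{ad'}f_\sharp'$.
If $f$ is only log smooth, the same formula in $\sT$ defines $\hEx(f,g)\colon f_\sharp \hat g_*'\to \hat g_*f_\sharp'$.

The next two theorems contain everything that we take from the motivic literature.
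All of it is also used in \cite{logsix}.

\begin{thm}[Park]
\label{input.1}
The functor $\sT^{ex}$ satisfies \textup{(Loc)}, as well as base change \textup{($\eSm$-BC)} and the projection formula \textup{($\eSm$-PF)} for $f_\sharp$ with $f\in \eSm$.
The Thom motive $\Thom(\cE):=\cofib(M_S(\cE-0)\to M_S(\cE))$ of a vector bundle $\cE$ on $S$ is invertible in $\sT^{ex}(S)$.
Moreover, the following hold in $\sT^{ex}$.
\begin{itemize}
\item \textup{($\ver$-inv)} For $f\colon X\to S$ in $\eSm$, the unit $f^*\to j_*j^*f^*$ is invertible, where $j\colon X-\partial_S X\to X$ is the inclusion of the vertical locus.
\item \textup{(Supp)} $Ex(f,g)$ is invertible if $f$ is an open immersion and $g$ is proper.
\item There are functors $f_!$ for compactifiable $f$, compatible with composition, such that $f_!\simeq f_*$ for proper $f$ and $f_!\simeq f_\sharp$ for an open immersion $f$.
\item \textup{(PF)} For proper $f$, the canonical map $f_*\cF\otimes \cG\to f_*(\cF\otimes f^*\cG)$ is invertible.
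Hence $f_!\cF\otimes \cG\simeq f_!(\cF\otimes f^*\cG)$ naturally for compactifiable $f$.
\item \textup{(Sat)} If $X\to S$ is $\Q$-integral, for example exact log smooth, then there is a Kummer log smooth $k\colon T\to S$ such that $X\times_S T\to T$ is saturated and $v^*$ is conservative for every pullback $v$ of $k$.
\end{itemize}
\end{thm}
\begin{proof}
See \cite[Theorems 1.2.1, 1.2.2, 2.3.5, 3.7.8, Propositions 2.4.3, 2.4.10]{logshriek}.
\end{proof}

Let $W\to \A_\N=\Spec(\N t\to \Z[t])$ be the proper curve glued from
\[
V_1=\Spec(\N x\oplus \N y\to \Z[x,y]),\quad
V_2=\Spec(\N t\to \Z[t,y^{-1}]),\quad
V_3=\Spec(\N t\to \Z[t,x^{-1}]),
\]
where $t=xy$.
It is the blow-up of $\P^1\times \A^1$ at $(0,0)$, with the log structure of the fiber $t=0$.

\begin{thm}[Park]
\label{input.2}
The following hold in $\sT$.
\begin{itemize}
\item \textup{(Gys)} Let $a$ be a section of a separated morphism $p\colon X\to S$ in $\eSm$.
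Then $p_\sharp \hat a_*\cF\simeq \cF\otimes \Thom(a^*T_p)$ naturally in $\cF\in \sT(S)$.
For every $g\colon S'\to S$, the transformation $\hEx(p,g)\hat a_*'$ is invertible, where $a'$ is the pullback of $a$.
\item \textup{($W$-pur)} If $p$ is a pullback of $W\to \A_\N$ and $a$ is its diagonal, then $\hEx(p,p)\hat a_*$ is invertible.
\end{itemize}
\end{thm}
\begin{proof}
For (Gys), see \cite[Definition 4.1.3, \S 4.2]{logGysin}; the normal bundle is identified in \cite[Proposition 9.15]{divspc}.
For ($W$-pur), see \cite[Theorem 5.2.11]{logGysin}.
\end{proof}

\subsection{The result in this paper}

\begin{thm}
\label{main}
For every log motivic $\infty$-category $\sT$, the following hold in $\sT^{ex}$.
\begin{enumerate}
\item[\textup{(1)}] \emph{Base change.}
In \eqref{square}, suppose that $f$ is compactifiable and that one of $f$ and $g$ is $\Q$-integral.
Then $Ex\colon g^*f_!\to f_!'g'^*$ is an isomorphism.
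\item[\textup{(2)}] \emph{Poincar\'e duality.}
If $f\colon X\to S$ is separated, vertical, exact, and log smooth, then
\[
f_\sharp \cF\simeq f_!(\cF\otimes \Thom(T_f))
\]
naturally in $\cF\in \sT^{ex}(X)$.
\item[\textup{(3)}] \emph{Lefschetz duality.}
If $f\colon X\to S$ is separated, exact, and log smooth, then $f_!$ has a right adjoint $f^!$, and
\[
f^!\cG\simeq j_\sharp j^*f^*\cG\otimes \Thom(T_f)
\]
naturally in $\cG\in \sT^{ex}(S)$, where $j\colon X-\partial_S X\to X$ is the inclusion.
\end{enumerate}
\end{thm}
\begin{proof}
These are Theorems \ref{base.3}, \ref{poincare.2}, and \ref{lefschetz.2}.
\end{proof}

If the log structure of $S$ is trivial, then every log smooth $X\to S$ is exact and $\partial_S X=\partial X$.
Hence Theorem \ref{main} contains \cite[Theorem 1.3.1]{logsix}.
It is stronger in two ways.
First, that theorem assumes either compactness of vertical motives or strict \'etale descent.
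Second, the formula (3) over a general base is stated only as an expectation in \cite[\S 1.3]{logsix}.

\subsection{Comparison with earlier work}

The proof in \cite{logsix} develops Park's thesis \cite{ParThesis}, and the Kummer \'etale formalism in \cite{logetale} is deduced from it.
It first establishes the compatibilities of the purity transformations \cite[\S 2]{logsix}.
It then proves, by an induction on subdivisions of cones, that virtual isomorphisms induce equivalences \cite[\S 3.2]{logsix}.
This is used to compute direct images along maps of log points and of toric strata, and those computations lead to base change and Poincar\'e duality \cite[\S\S 3.3, 3.4]{logsix}.
Lefschetz duality requires another d\'evissage, based on toric resolution \cite[\S 3.5]{logsix}.

We replace these steps with three observations.
\begin{itemize}
\item The K\"unneth map is symmetric in $f$ and $g$.
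So base change for $\Q$-integral $f$ follows from the easy case of $\Q$-integral $g$.
\item A saturated vertical log smooth morphism is locally \'etale over a log blow-up of a product of pullbacks of $W$.
Combinatorially, this says only that a polytope fits in a box.
The log blow-up need not be exact over the base, but it does not change $\sT$.
\item Lefschetz duality follows from Poincar\'e duality as soon as every $\cF$ maps to an object vanishing on $\partial_S X$ by a map that $f_!$ makes split injective.
The diagonal provides such a map.
\end{itemize}

Several ideas are borrowed.
Approaching duality through the diagonal is the method of Voevodsky, R\"ondigs, and Ayoub \cite{Ayo}; see also \cite[\S 2.4]{CD19}.
Proposition \ref{base.1} is due to Park \cite[\S 3.7]{logshriek}, and we include a proof because it is short.
Proposition \ref{base.2} runs the classical proof of the K\"unneth formula \cite{SGA4} backwards, and it ends with a reduction to global sections like the one in \cite[\S 3.5]{logsix}.
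Lemma \ref{chart.1} is a standard form of Kato's chart theorem \cite{Kat}; compare \cite[Proposition A.4]{divspc}.
Reduction to iterated nodal curves is familiar from de Jong's work \cite{dJ}.
The map in Lemma \ref{lefschetz.1} is modeled on the transposition of adjunctions between kernels in \cite{LZ}, \cite{Zav}, and \cite{HM}, though we do not need that formalism.

\subsection*{Notation and conventions}

For log geometry we follow \cite{Ogu}.
As in Park's papers, log schemes have charts Zariski locally, and fiber products are fs.
A morphism $f$ is proper, separated, or compactifiable if its underlying morphism of schemes $\ul{f}$ is.
The last two conditions agree by Nagata's theorem.
An object \emph{vanishes} on a strict subscheme if its pullback there is zero.

\medskip

\begin{tabular}{l|l}
$\lSch/B$ & fs log schemes of finite type over $B$\\
$\lSm$, $\eSm$ & log smooth morphisms, exact log smooth morphisms\\
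$\A_P$ & $\Spec(P\to \Z[P])$\\
$\partial_S X$ & closed set of points at which $X\to S$ is not vertical\\
$T_f$ & log tangent bundle of $f$\\
$ad$, $ad'$ & unit and counit of an adjunction
\end{tabular}

\section{Nodal towers}

This section contains the geometry of the proof.
After some formal remarks in \S \ref{formal}, we extend the purity of $W$ to a class of proper morphisms in \S \ref{tower}.
In \S \ref{chart}, we show that this class supplies local models for all saturated vertical log smooth morphisms.

\subsection{Exchange transformations}
\label{formal}

Exchange transformations are mates, so they are compatible with pasting of squares \cite[\S 1.1]{CD19}.
Given \eqref{square}, a morphism $e\colon U\to X$ in $\eSm$, and any $h\colon S''\to S'$, we have
\begin{align}
\label{paste.1}
Ex(fe,g)&=Ex(f,g)e_\sharp'\circ f_\sharp Ex(e,g'),\\
\label{paste.2}
Ex(f,gh)&=g_*Ex(f',h)\circ Ex(f,g)h_*',
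\end{align}
where $f\in \eSm$ and primes denote pullbacks.
The same formulas hold for $\hEx$ and log smooth morphisms.
Passing to right adjoints in ($\eSm$-BC) gives $f^*g_*\simeq g_*'f'^*$, and $Ex(f,g)$ is also adjoint to
\begin{equation}
\label{second}
g_*'\xrightarrow{ad} g_*'f'^*f_\sharp'\simeq f^*g_*f_\sharp'.
\end{equation}

Let $\sN(S)\subset \sT(S)$ be the kernel of $\varphi^*$, that is, the right orthogonal of $\sT^{ex}(S)$.
Then $\sN(S)\cap \sT^{ex}(S)=0$, and the cofiber of $f_*\cF\to \hat f_*\cF$ lies in $\sN$ for every $f$ and $\cF\in \sT^{ex}$.
A functor preserves $\sN$ if it has a left adjoint that preserves $\sT^{ex}$.
This applies to every $\hat f_*$, to $f^*$ for $f\in \eSm$, and to $-\otimes \Thom(\cE)$.

\subsection{Purity for nodal towers}
\label{tower}

\begin{df}
A \emph{nodal tower} is a finite composite of log blow-ups and pullbacks of $W\to \A_\N$.
\end{df}

Nodal towers are proper, log smooth, and stable under base change.
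They need not be exact.

\begin{prop}
\label{tower.1}
Let $p\colon Y\to S$ be a nodal tower.
\begin{enumerate}
\item[\textup{(1)}] The functor $p_\sharp$ sends $\sN(Y)$ into $\sN(S)$.
\item[\textup{(2)}] $\hEx(p,g)$ is invertible for every $g\colon S'\to S$.
\end{enumerate}
\end{prop}
\begin{proof}
Both properties are stable under composition, the second by \eqref{paste.1}.
If $p$ is a log blow-up, then $p$ and its pullbacks induce equivalences on $\sT$.
This gives (2), and it gives (1) because $p_\sharp\simeq \hat p_*$.

Now let $p$ be a pullback of $W\to \A_\N$, with diagonal $a$ and projections $p_1,p_2\colon Y\times_S Y\to Y$.
By ($W$-pur) and (Gys),
\[
p_\sharp\simeq p_\sharp \hat p_{1*}\hat a_*\simeq \hat p_*p_{2\sharp}\hat a_*\simeq \hat p_*(-\otimes \Thom(T_p)),
\]
which gives (1).

For (2), let $p'\colon Y'\to S'$ and $g'\colon Y'\to Y$ be the pullbacks of $p$ and $g$.
The diagonal $a'\colon Y'\to Y'\times_{S'}Y'=Y\times_S Y'$ is the pullback along $g'$ of the section $a$ of $p_2$.
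Let $\cK\in \sT(Y')$.
We evaluate $\hEx(p,pg')=\hEx(p,gp')$ at $\hat a_*'\cK$ and expand it by \eqref{paste.2} in two ways.

The first expansion is $\hEx(p,p)$ at $\hat a_*\hat g_*'\cK$, followed by $\hat p_*\hEx(p_2,g')$ at $\hat a_*'\cK$.
These maps are invertible by ($W$-pur) and (Gys).
The second expansion is $\hEx(p,g)$ at $\cK$, followed by $\hat g_*\hEx(p',p')$ at $\hat a_*'\cK$.
The last map is invertible by ($W$-pur).
Hence $\hEx(p,g)$ is invertible at $\cK$.
\end{proof}

\subsection{Local structure of vertical morphisms}
\label{chart}

A homomorphism $\theta\colon P\to Q$ of fs monoids is \emph{vertical} if its image lies in no proper face.
Equivalently, for every $u\in Q$ there is $v\in Q$ with $u+v\in \theta(P)$.
A morphism $f\colon X\to S$ is vertical at $x$ if $\ol{\cM}_{S,f(x)}\to \ol{\cM}_{X,x}$ is vertical.

\begin{lem}
\label{chart.0}
In \eqref{square}, we have $\partial_{S'}X'=g'^{-1}(\partial_S X)$.
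\end{lem}
\begin{proof}
Let $x'\in X'$ have images $x$, $s'$, and $s$.
We have $x\in \partial_S X$ if and only if some nonzero homomorphism $\ol{\cM}_{X,x}\to \N$ kills $\ol{\cM}_{S,s}$.
The monoid $\ol{\cM}_{X',x'}$ is the pushout of $\ol{\cM}_{X,x}\leftarrow \ol{\cM}_{S,s}\to \ol{\cM}_{S',s'}$ in sharp fs monoids \cite[Proposition 2.1.1]{Nak}.
So such homomorphisms correspond to the nonzero homomorphisms $\ol{\cM}_{X',x'}\to \N$ that kill $\ol{\cM}_{S',s'}$.
\end{proof}

\begin{lem}
\label{chart.1}
Let $f\colon X\to S$ be saturated, and let $x\in X$ have image $s$.
After shrinking $X$ and $S$ around $x$ and $s$, there is an integral chart $\theta\colon P\to Q$ of $f$ such that $\theta^\gp$ is injective with free cokernel and $\ol{\theta}$ is $\ol{\cM}_{S,s}\to \ol{\cM}_{X,x}$.
If $f$ is log smooth, we can arrange that the strict morphism $X\to S\times_{\A_P}\A_Q$ is \'etale.
\end{lem}
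\begin{proof}
Put $P:=\ol{\cM}_{S,s}$ and $Q:=\ol{\cM}_{X,x}$.
The map $P\to Q$ is local and integral, hence injective.
Since it is saturated, $L:=Q^\gp/P^\gp$ is free \cite[Theorem I.4.8.14]{Ogu}.
So a splitting of $\cM_{S,s}^\gp\to P^\gp$ extends to a splitting of $\cM_{X,x}^\gp\to Q^\gp$.
These splittings give the chart.

Suppose that $f$ is log smooth.
The vector space $\Omega^1_{X/S}\otimes k(x)$ is spanned by $\dlog Q$ and $\dlog \cO_{X,x}^*$.
The map from $L\otimes k(x)$ to this space is injective, since the residue map is a left inverse.
Hence there are units $z_1,\ldots,z_m$ such that the $\dlog z_i$ complete a basis of $L$ to a basis of the space.
Use these units to replace the chart $Q$ by $Q\oplus \Z^m$.
Then $X\to S\times_{\A_P}\A_Q$ induces an isomorphism on $\Omega^1_{-/S}$ near $x$.
It is therefore log \'etale near $x$ \cite[Proposition 3.12]{Kat}, and it is strict.
\end{proof}

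\begin{prop}
\label{chart.2}
Let $f\colon X\to S$ be saturated, vertical, and log smooth.
Every point of $X$ has an open neighborhood $U$ on which $f$ factors as
\[
U\xrightarrow{e}Y\xrightarrow{p}S_0\subset S,
\]
where $e$ is separated and strict \'etale, $p$ is a nodal tower, and $S_0$ is open in $S$.
\end{prop}
\begin{proof}
Take a chart $\theta\colon P\to Q$ as in Lemma \ref{chart.1}, on an affine neighborhood of the point.
It suffices to embed $S\times_{\A_P}\A_Q$ as an open subscheme of a nodal tower over $S$.

Since $\theta$ is vertical, the image of $Q$ in $Q^\gp/P^\gp\simeq \Z^d$ is a group, so it is all of $\Z^d$.
Choose $u_1,\ldots,u_d\in Q$ that map to a basis, and choose $v_i\in Q$ and $t_i\in P$ with $u_i+v_i=\theta(t_i)$.
Form the fs pushout
\[
R:=P\oplus_{\N^d}(\N^2)^d
\]
along $(t_1,\ldots,t_d)$ and the diagonals $\N\to \N^2$.
The pairs $(u_i,v_i)$ define a map $R\to Q$, which is an isomorphism on groups because $R^\gp\simeq P^\gp\oplus \Z^d$.
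We regard $R$ as a submonoid of $Q$.
Let $q_1,\ldots,q_n$ generate $Q$, choose $c\in R$ with $c+q_l\in R$ for all $l$, and let $I\subset R$ be the ideal generated by $c,c+q_1,\ldots,c+q_n$.

The $t_i$ define a nodal tower $Y_0:=S\times_{\A_{\N^d}}W^d$ over $S$.
The open subschemes $V_1,V_2,V_3$ of $W$ have strict $\A_\N$-morphisms to $\A_{\N^2}$ given by $(x,y)$, $(t,1)$, and $(1,t)$, and these charts agree up to units on overlaps.
So $Y_0$ is covered by open subschemes with charts $R$ that agree up to units.
Therefore $I$ generates a coherent ideal of $\cM_{Y_0}$.
Let $Y\to Y_0$ be its log blow-up.

Now $Y_0$ contains the open subscheme $S\times_{\A_{\N^d}}V_1^d=S\times_{\A_P}\A_R$.
Over it, the open subscheme of $Y$ on which $c$ generates the ideal is $S\times_{\A_P}\A_Q$, because $R$ and $I-c$ generate $Q$.
\end{proof}

\section{Base change and duality}

We prove base change in \S \ref{base}, which is independent of the other subsections.
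In \S \ref{comm}, we show that $f_\sharp$ commutes with $g_!$.
The two duality theorems are deduced from this in \S \ref{poincare} and \S \ref{lefschetz}.

For a separated morphism $f\colon X\to S$, a compactification $\ul{X}\subset \ul{Y}$ over $\ul{S}$ gives a factorization
\begin{equation*}
\tag{$*$}
\label{factor}
X\to \ul{X}\times_{\ul{S}}S\to \ul{Y}\times_{\ul{S}}S\to S
\end{equation*}
into a proper morphism, an open immersion, and a strict proper morphism.
The first arrow is defined and proper even if $f$ is not separated, and it is $\Q$-integral if $f$ is.

\subsection{Base change property}
\label{base}

For the square \eqref{square}, put
\[
C(f,g):=\cofib(g^*f_*\xrightarrow{Ex}f_*'g'^*).
\]
For $v\colon V\to S'$, pasting gives a cofiber sequence
\begin{equation}
\label{base.0}
v^*C(f,g)\to C(f,gv)\to C(f',v)g'^*.
\end{equation}
Its last term is zero if $v\in \eSm$, by ($\eSm$-BC).

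\begin{prop}
\label{base.1}
If $f$ is proper and $g$ is $\Q$-integral, then $C(f,g)\simeq 0$.
\end{prop}
\begin{proof}
Let $\cB$ be the class of morphisms $g$ with $C(f,g)\simeq 0$ for all proper $f$.
It contains $\eSm$, and it is closed under composition by \eqref{base.0}.
It also contains every strict closed immersion $g$.
Indeed, both $g^*f_*$ and $f_*'g'^*$ kill objects extended by zero from $X-X'$, by (Supp), and $Ex$ is invertible on the image of $g_*'$ because $g_*$ and $g_*'$ are fully faithful.
By (Loc), these two cases suffice.

By \eqref{base.0}, we have $g\in \cB$ as soon as $gv_\alpha\in \cB$ for a family of $v_\alpha\in \eSm$ with jointly conservative $v_\alpha^*$.
So we may assume by (Sat) that $g$ is saturated, and we may work Zariski locally on $S'$.
By Lemma \ref{chart.1}, $g$ is then a strict morphism followed by a morphism that is log smooth and integral, hence in $\eSm$.
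A strict morphism is locally a strict closed immersion followed by a strict smooth morphism.
Hence $g\in \cB$.
\end{proof}

\begin{prop}
\label{base.2}
If $f$ is proper and $\Q$-integral, then $C(f,g)\simeq 0$ for every $g$.
\end{prop}
\begin{proof}
We first show that $g_*C(f,g)\simeq 0$ for every $g$.

Suppose that $g$ is proper, and put $k:=gf'=fg'$.
The counits for $f$ and $g$ define the K\"unneth map
\[
\kappa\colon f_*\cF\otimes g_*\cG\to k_*(g'^*\cF\otimes f'^*\cG).
\]
Taking adjoints shows that $\kappa$ is the composite
\[
f_*\cF\otimes g_*\cG
\xrightarrow{\simeq} g_*(g^*f_*\cF\otimes \cG)
\xrightarrow{Ex} g_*(f_*'g'^*\cF\otimes \cG)
\xrightarrow{\simeq} k_*(g'^*\cF\otimes f'^*\cG),
\]
whose outer arrows are given by (PF).
By symmetry, $\kappa$ is also the composite
\[
f_*\cF\otimes g_*\cG
\xrightarrow{\simeq} f_*(\cF\otimes f^*g_*\cG)
\xrightarrow{Ex} f_*(\cF\otimes g_*'f'^*\cG)
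\xrightarrow{\simeq} k_*(g'^*\cF\otimes f'^*\cG).
\]
The second composite is invertible by Proposition \ref{base.1}, applied with the roles of $f$ and $g$ exchanged.
Setting $\cG=\unit$ in the first gives $g_*C(f,g)\simeq 0$.

A general $g$ factors as $g_2g_1$ with $g_1$ proper and $g_2$ strict.
Let $f_2$ be the pullback of $f$ along $g_2$, which is proper and $\Q$-integral.
Proposition \ref{base.1} and \eqref{base.0} give $C(f,g)\simeq C(f_2,g_1)g_2'^*$, and $g_{1*}$ kills this functor.
So $g_*C(f,g)\simeq 0$ in general.

Finally, let $v\colon V\to S'$ be in $\eSm$.
Since $v^*C(f,g)\simeq C(f,gv)$, we have
\[
\Hom(M_{S'}(V)(d)[n],C(f,g)\cF)\simeq \Hom(\unit_S(d)[n],(gv)_*C(f,gv)\cF)\simeq 0.
\]
The objects $M_{S'}(V)(d)[n]$ generate $\sT^{ex}(S')$, so $C(f,g)\simeq 0$.
\end{proof}

\begin{thm}
\label{base.3}
In \eqref{square}, let $f$ be compactifiable, and let $f$ or $g$ be $\Q$-integral.
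Then $Ex\colon g^*f_!\to f_!'g'^*$ is an isomorphism.
\end{thm}
\begin{proof}
The transformation is composed of those for the three arrows of \eqref{factor}.
For the open immersion, use ($\eSm$-BC).
If $f$ is $\Q$-integral, then so are both proper arrows, and Proposition \ref{base.2} applies.
If $g$ is $\Q$-integral, then so are its pullbacks along strict morphisms, and Proposition \ref{base.1} applies.
\end{proof}

\subsection{Commutation of \texorpdfstring{$f_\sharp$ and $g_!$}{direct images}}
\label{comm}

By adjunction, ($\ver$-inv) implies the following for $f\colon X\to S$ in $\eSm$ and $\cK\in \sT^{ex}(X)$:
\begin{equation}
\label{ver}
\text{if $\cK$ vanishes on $X-\partial_S X$, then $f_\sharp \cK\simeq 0$.}
\end{equation}

\begin{lem}
\label{comm.1}
In \eqref{square}, if $f$ is separated and strict \'etale and $g$ is proper, then $Ex(f,g)$ is invertible.
\end{lem}
\begin{proof}
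The diagonal of $f'$ is open and closed.
So by ($\eSm$-BC), every $\cK\in \sT^{ex}(X')$ is a direct summand of $f'^*f_\sharp'\cK$, and it suffices to treat $\cK=f'^*\cF$.
On these objects, $Ex(f,g)$ becomes the map $f_\sharp f^*g_*\cF\to g_*f_\sharp'f'^*\cF$ that is the mate of $g^*f_\sharp f^*\simeq f_\sharp'f'^*g^*$.
Under ($\eSm$-PF), this is the canonical map
\[
M_S(X)\otimes g_*\cF\to g_*(g^*M_S(X)\otimes \cF),
\]
which is invertible by (PF).
\end{proof}

\begin{prop}
\label{comm.2}
In \eqref{square}, if $f\in \eSm$ and $g$ is proper, then $Ex(f,g)$ is invertible.
\end{prop}
\begin{proof}
Let $j\colon U\to X$ be an open immersion with pullback $j'\colon U'\to X'$.
By \eqref{paste.1} and Lemma \ref{comm.1}, the claim for $fj$ implies that $Ex(f,g)$ is invertible on the image of $j_\sharp'$.

(I) \emph{Reduction to vertical $f$.}
Take $U=X-\partial_S X$, so that $U'=X'-\partial_{S'}X'$ by Lemma \ref{chart.0}.
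If $\cK$ vanishes on $U'$, then $g_*'\cK$ vanishes on $U$, and both $f_\sharp g_*'\cK$ and $g_*f_\sharp'\cK$ are zero by \eqref{ver}.
By (Loc), we may therefore replace $f$ by $fj$.

(II) \emph{Reduction to the local model.}
Take $k\colon T\to S$ as in (Sat).
By ($\eSm$-BC), pullback along $k$ commutes with the four functors occurring in $Ex(f,g)$, and by pasting it carries $Ex(f,g)$ to the corresponding transformation over $T$.
Since $k^*$ is conservative, we may assume that $f$ is saturated.

Cover $X$ by finitely many open subschemes $U$ as in Proposition \ref{chart.2}.
By (Loc), every object of $\sT^{ex}(X')$ is a finite extension of objects in the images of the corresponding functors $j_\sharp'$.
So we may assume $X=U$.
Applying \eqref{paste.1} and Lemma \ref{comm.1} to $S_0\subset S$, we may also assume $S=S_0$.
Thus $f=pe$, where $e\colon X\to Y$ is separated and strict \'etale and $p\colon Y\to S$ is a nodal tower.

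(III) \emph{The local model.}
Let $h\colon Y'\to Y$ be the pullback of $g$.
For $\cK\in \sT^{ex}(X')$, consider the composite
\[
p_\sharp e_\sharp g_*'\cK
\xrightarrow{Ex(e,h)} p_\sharp h_*e_\sharp'\cK
\longrightarrow p_\sharp \hat h_*e_\sharp'\cK
\xrightarrow{\hEx(p,g)} \hat g_*p_\sharp'e_\sharp'\cK
\]
in $\sT(S)$.
It is adjoint to $g^*f_\sharp g_*'\cK\simeq f_\sharp'g'^*g_*'\cK\to f_\sharp'\cK$, so its image under $\varphi^*$ is $Ex(f,g)$ at $\cK$.
The first arrow is invertible by Lemma \ref{comm.1}, and the third by Proposition \ref{tower.1}(2).
The cofiber of the second lies in $p_\sharp \sN(Y)$, which $\varphi^*$ kills by Proposition \ref{tower.1}(1).
\end{proof}

\begin{cor}
\label{comm.3}
In \eqref{square}, let $f\in \eSm$, and let $g$ be separated.
\begin{enumerate}
\item[\textup{(1)}] There is a natural isomorphism $f_\sharp g_!'\simeq g_!f_\sharp'$.
\item[\textup{(2)}] For $\cK\in \sT^{ex}(X')$, the functor $g_!'$ sends the unit $\cK\to f'^*f_\sharp'\cK$ to an arrow isomorphic to the unit $g_!'\cK\to f^*f_\sharp g_!'\cK$.
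\end{enumerate}
\end{cor}
\begin{proof}
Both statements are stable under composition in $g$, so we may use \eqref{factor}.
For proper $g$, they follow from Proposition \ref{comm.2} and \eqref{second}.
For an open immersion $g$, (1) is clear.
In this case the source and target of the unit of $g_\sharp'\cK$ are extended by zero from $X'$, and its restriction to $X'$ is the unit of $\cK$ by ($\eSm$-BC).
This gives (2).
\end{proof}

\subsection{Proof of Poincar\'e duality}
\label{poincare}

The Gysin isomorphism concerns $\hat a_*$, while Corollary \ref{comm.3} leads to $a_*$.
The next lemma compares the two.

\begin{lem}
\label{poincare.1}
Let $a$ be a section of a separated vertical morphism $f\colon X\to S$ in $\eSm$.
Then $f_\sharp a_*\cF\to f_\sharp \hat a_*\cF$ is invertible for all $\cF\in \sT^{ex}(S)$.
\end{lem}
\begin{proof}
The cofiber $\cC$ of $a_*\cF\to \hat a_*\cF$ has three properties: it lies in $\sN(X)$, it vanishes outside the closed set $a(S)$, and $f_\sharp \cC\in \sT^{ex}(S)$.
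The last one follows from (Gys).
We show that these properties force $f_\sharp \cC\simeq 0$.

They are preserved by exact log smooth base change on $S$.
So we may assume by (Sat) that $f$ is saturated, and we may work near a point $s\in S$.
Take $U\xrightarrow{e}Y\xrightarrow{p}S_0$ as in Proposition \ref{chart.2} with $a(s)\in U$, and restrict everything to $a^{-1}(U)\subset S_0$.
Then $a(S)\subset U$, so $\cC$ is extended by zero from $U$.
Hence we may assume $X=U$ and $f=pe$.

Let $i\colon Z\to X$ be the strict closed immersion with $\ul{i}=\ul{a}$.
Then $ei$ is also a strict closed immersion, because $\ul{ea}$ is a section of the separated morphism $\ul{p}$.
Since $e$ is separated and strict \'etale, we have $X\times_Y Z=Z\amalg Z'$, and $\cC$ vanishes on $Z'$.
By ($\lSm$-BC), the object $e_\sharp \cC$ therefore vanishes on $Y-Z$ and restricts to $i^*\cC$ on $Z$.
By (Loc),
\[
e_\sharp \cC\simeq \hat e_*\hat\imath_*i^*\cC\simeq \hat e_*\cC\in \sN(Y).
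\]
Proposition \ref{tower.1}(1) now gives $f_\sharp \cC\in \sN(S)\cap \sT^{ex}(S)=0$.
\end{proof}

\begin{thm}
\label{poincare.2}
If $f\colon X\to S$ in $\eSm$ is separated and vertical, then $f_\sharp \cF\simeq f_!(\cF\otimes \Thom(T_f))$ naturally in $\cF\in \sT^{ex}(X)$.
\end{thm}
\begin{proof}
Let $p_1,p_2\colon X\times_S X\to X$ be the projections, and let $a$ be the diagonal.
Then $a$ is proper, $p_2$ is vertical, and $a^*T_{p_2}\simeq T_f$.
Since $p_1a=\id$, we have $f_\sharp\simeq f_\sharp p_{1!}a_*$.
Applying in turn Corollary \ref{comm.3}(1) with $g=f$, Lemma \ref{poincare.1} for $p_2$, and (Gys), we obtain
\[
f_\sharp p_{1!}a_*\cF
\simeq f_!p_{2\sharp}a_*\cF
\simeq f_!p_{2\sharp}\hat a_*\cF
\simeq f_!(\cF\otimes \Thom(T_f)).
\qedhere
\]
\end{proof}

\subsection{Lefschetz duality}
\label{lefschetz}

Let $f\colon X\to S$ be a separated morphism in $\eSm$, with $p_1$, $p_2$, and $a$ as above.
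Let $Z:=\partial_S X$, regarded as a reduced strict closed subscheme, and let $j\colon U\to X$ be its complement.

\begin{lem}
\label{lefschetz.1}
For every $\cF\in \sT^{ex}(X)$, there is a map $\eta\colon \cF\to \cF_1$ in $\sT^{ex}(X)$ such that $\cF_1$ vanishes on $Z$ and $f_!\eta$ has a left inverse.
\end{lem}
\begin{proof}
Put $\omega:=p_{2\sharp}a_*\unit$, let $u\colon a_*\unit\to p_2^*\omega$ be the unit, and set
\[
\eta:=p_{2!}(p_1^*\cF\otimes u).
\]
By (PF), the source of $\eta$ is $p_{2!}a_*\cF\simeq \cF$, and its target is $\cF_1:=p_{2!}p_1^*\cF\otimes \omega$.

The vertical locus of $X\times_S Z\to Z$ is $U\times_S Z$ by Lemma \ref{chart.0}.
It does not meet $a(X)$, so $a_*\unit$ vanishes on it.
By ($\eSm$-BC) and \eqref{ver}, $\omega$ vanishes on $Z$, and hence so does $\cF_1$.

Since $fp_2=fp_1$, (PF) shows that $f_!\eta$ is isomorphic to $f_!(\cF\otimes p_{1!}u)$.
By Corollary \ref{comm.3}(2) with $g=f$, the arrow $p_{1!}u$ is isomorphic to the unit of $(f_\sharp,f^*)$ at $p_{1!}a_*\unit\simeq f^*\unit$.
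This unit $f^*\unit\to f^*f_\sharp f^*\unit$ has a left inverse by the triangle identity.
\end{proof}

\begin{thm}
\label{lefschetz.2}
The functor $R\colon \cG\mapsto j_\sharp j^*f^*\cG\otimes \Thom(T_f)$ is right adjoint to $f_!$.
\end{thm}
\begin{proof}
By Theorem \ref{poincare.2}, the functor $f_!j_\sharp\simeq (fj)_!$ has the right adjoint
\[
(fj)^!:=(fj)^*(-)\otimes \Thom(T_{fj}).
\]
We have $R\simeq j_\sharp (fj)^!$ by ($\eSm$-PF), so the counit for $fj$ gives $\epsilon\colon f_!R\to \id$.
Since we may shift $\cF$, it suffices to show that
\[
\alpha_\cF\colon \pi_0\Hom(\cF,R\cG)\to \pi_0\Hom(f_!\cF,\cG),
\qquad \psi\mapsto \epsilon\circ f_!\psi,
\]
is bijective for all $\cF$ and $\cG$.
If $\cF$ vanishes on $Z$, then it lies in the image of the fully faithful functor $j_\sharp$, and $\alpha_\cF$ is bijective by the adjunction for $fj$.

For general $\cF$, take $\eta\colon \cF\to \cF_1$ as in Lemma \ref{lefschetz.1}.
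Every map $f_!\cF\to \cG$ factors through $f_!\eta$, and $\alpha_{\cF_1}$ is bijective.
Hence $\alpha_\cF$ is surjective.

Now suppose that $\alpha_\cF(\psi)=0$, and let $\pi\colon R\cG\to \cF_2$ be the cofiber of $\psi$.
Then $\epsilon$ factors through $f_!\pi$.
Since $\alpha_{\cF_2}$ is surjective, there is $\sigma\colon \cF_2\to R\cG$ with $\alpha_{R\cG}(\sigma\pi)=\epsilon=\alpha_{R\cG}(\id)$.
As $R\cG$ vanishes on $Z$, it follows that $\sigma\pi=\id$.
Hence $\psi=\sigma\pi\psi=0$, and $\alpha_\cF$ is injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ayo}
{\sc J.~Ayoub}, {\em Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (I)}, Ast\'erisque, 314 (2007).

\bibitem{CD19}
{\sc D.-C. Cisinski and F.~D\'eglise}, {\em Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{dJ}
{\sc A.~J. de~Jong}, {\em Smoothness, semi-stability and alterations}, Inst. Hautes \'Etudes Sci. Publ. Math., 83 (1996), pp.~51--93.

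\bibitem{SGA4}
{\sc P.~Deligne}, {\em Cohomologie \`a supports propres}, Expos\'e XVII in SGA 4, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{HM}
{\sc C.~Heyer and L.~Mann}, {\em 6-functor formalisms and smooth representations}. Preprint, arXiv:2410.13038.

\bibitem{Kat}
{\sc K.~Kato}, {\em Logarithmic structures of Fontaine-Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, pp.~191--224.

\bibitem{LZ}
{\sc Q.~Lu and W.~Zheng}, {\em Categorical traces and a relative Lefschetz-Verdier formula}, Forum Math. Sigma, 10 (2022).

\bibitem{Nak}
{\sc C.~Nakayama}, {\em Logarithmic \'etale cohomology I}, Math. Ann., 308 (1997), pp.~365--404.

\bibitem{NO}
{\sc C.~Nakayama and A.~Ogus}, {\em Relative rounding in toric and logarithmic geometry}, Geom. Topol., 14 (2010), pp.~2189--2241.

\bibitem{Ogu}
{\sc A.~Ogus}, {\em Lectures on Logarithmic Algebraic Geometry}, Cambridge University Press, 2018.

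\bibitem{ParThesis}
{\sc D.~Park}, {\em Triangulated categories of motives over fs log schemes}, PhD thesis, University of California, Berkeley, 2016. arXiv:1707.09435.

\bibitem{divspc}
{\sc D.~Park}, {\em Inverting log blowups in log geometry}, Tunis. J. Math., 6 (2024), pp.~405--453.

\bibitem{logGysin}
{\sc D.~Park}, {\em Log motivic Gysin isomorphisms}. Preprint, arXiv:2303.12498v2.

\bibitem{logshriek}
{\sc D.~Park}, {\em Log motivic exceptional direct image functors}. Preprint, arXiv:2403.06692v3.

\bibitem{logsix}
{\sc D.~Park}, {\em Motivic six-functor formalism for log schemes}. Preprint, arXiv:2403.07645.

\bibitem{logetale}
{\sc D.~Park}, {\em Six-functor formalism for Kummer \'etale cohomology of log schemes}. Preprint, arXiv:2608.29386.

\bibitem{Zav}
{\sc B.~Zavyalov}, {\em Poincar\'e duality in abstract 6-functor formalisms}. Preprint, arXiv:2301.03821.

\end{thebibliography}

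\end{document}
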